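\documentclass{amsart}
\usepackage{amssymb}
\title{An elementary computation of the classifying ring of formal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition-proposition}[prop]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{conventions}[prop]{Conventions}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Salch's theorem that the classifying ring $L^A$ of one-dimensional formal $A$-modules is a tensor product of Rees algebras when $A$ is torsion-free and hereditary, and of its localized and projective versions. The homological part of the original proof is replaced by a single identity, which need only be checked over a polynomial ring. The argument makes no use of torsion-freeness, so it also computes $L^A$ for Dedekind domains of positive characteristic.
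\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and review of classical facts}

\subsection{Introduction}

The subject of this paper is the ring $L^A$ which classifies formal $A$-modules. Here $A$ is a commutative ring, and a \emph{formal $A$-module} over an $A$-algebra $R$ consists of a one-dimensional commutative formal group law $F$ over $R$ and a ring homomorphism $A\to\End(F)$, written $a\mapsto[a]$, with $[a](X)\equiv aX \bmod X^2$. Such objects are basic to local class field theory \cite{LT} and to the theory of elliptic modules \cite{Dr}, and they have been applied to the Adams--Novikov spectral sequence \cite{Ra}. The structure of $L^A$ governs whether formal $A$-modules lift along surjections of rings, and whether truncated formal $A$-modules extend to full ones.

For an integer $n>1$, put $\nu(n)=p$ if $n$ is a power of a prime $p$, and $\nu(n)=1$ otherwise. Define the ideal
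\[ I_n^A=\bigl(\nu(n),\ a^n-a : a\in A\bigr)\subseteq A. \]
The earlier computations of $L^A$ are as follows.
\begin{enumerate}
\item Lazard \cite{La} showed that $L^{\mathbb Z}$ is a polynomial ring.
\item Drinfeld \cite{Dr} presented the indecomposables of $L^A$ by generators and relations. He deduced that $L^A$ is polynomial for the ring of integers of a nonarchimedean local field.
\item Hazewinkel \cite[\S21]{Ha} treated discrete valuation rings and number rings of class number one, and found a number ring for which $L^A$ is not polynomial.
\item Salch \cite[Theorem 2.3.3]{Sa} proved that, if $A$ is torsion-free and $S$ is a set of primes with $A[S^{-1}]$ hereditary, then
\begin{equation}\label{main iso}
L^A[S^{-1}]\cong\Bigl(\bigotimes_{n>1}\Sym_A(I_n^A)\Bigr)[S^{-1}]\cong\Bigl(\bigotimes_{n>1}\Rees_A(I_n^A)\Bigr)[S^{-1}],
\end{equation}
where $I_n^A$ is placed in degree $2n-2$. He also obtained this without localizing when $A$ is torsion-free and every $I_n^A$ is projective \cite[Corollary 2.3.2]{Sa}.
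\end{enumerate}

The difficulty in (4) is to prove the injectivity of a certain map $\sigma$, the \emph{fundamental functional}, from the indecomposables of $L^A$ in degree $2n-2$ to $A$. Salch constructs a homology theory whose first group obstructs injectivity, and identifies it with Hochschild homology with Frobenius-twisted coefficients. He then applies a vanishing theorem of Pirashvili \cite{Pi}, which is proved using simplicial resolutions and the spectral sequences of a bisimplicial vector space. The passage from $\sigma$ to \eqref{main iso} uses, in addition, a localization theorem for $L^A$ and the computation of $L^A$ for $\mathbb Q$-algebras. We know of no other proof of \eqref{main iso}.

Our proof needs none of these tools. We obtain the following.
\begin{itemize}
\item Theorem \ref{injective} shows that $\sigma$ is injective, with image $I_n^A$, for every ring $A$. This is \cite[Theorem 2.3.1]{Sa} with its torsion hypothesis removed.
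\item Theorem \ref{main} establishes \eqref{main iso} for every ring $A$ and every multiplicative subset $S$ such that all the ideals $I_n^A[S^{-1}]$ are projective over $A[S^{-1}]$. This contains both statements in (4).
\item Corollary \ref{lifting} recovers the lifting and extension theorems of \cite{Sa}, and shows that the lifting property is equivalent to the projectivity hypothesis.
\end{itemize}

The idea is quickly told. Let $c(a)$ be the coefficient of $X^n$ in the universal series $[a](X)$, taken modulo decomposables. Then $\sigma(c(a))=a^n-a$. For an indecomposable $x$ of degree $2n-2$, the two sides of
\begin{equation}\label{key}
c(\sigma(x))=\bigl(\sigma(x)^{n-1}-1\bigr)\,x
\end{equation}
therefore have the same image under $\sigma$. So injectivity of $\sigma$ implies \eqref{key}. Conversely \eqref{key} implies injectivity, because $c(0)=0$. The advantage of \eqref{key} is that it visibly passes to quotients of $A$. We may thus assume that $A$ is a polynomial ring over $\mathbb Z$, and there $I_n^A$ is generated by a regular sequence, which makes injectivity easy.

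Several ingredients are borrowed. The functional $\sigma$, and the plan of deducing \eqref{main iso} from its injectivity, are Salch's, as is the use of flatness in Theorem \ref{main} (compare \cite[Theorem 2.1.14]{Sa}). Mapping $L^A$ to $A[b_1,b_2,\dots]$ is the familiar device from the proof of Lazard's theorem \cite[Part II, \S7]{Ad}. Pirashvili also begins with polynomial rings, and he finishes by using an equation $x=x\cdot x^{n-1}$ to kill the homotopy groups of a simplicial ring. The identity \eqref{key} can be seen as an elementwise substitute for his simplicial argument.

Section \ref{review} contains only known material, with proofs supplied so that the whole argument is on the page. The new proof is in Section \ref{functional}, and Section \ref{examples} gives some computations.

\begin{conventions}\leavevmode
\begin{itemize}
\item Rings and algebras are commutative and unital. A ring is \emph{hereditary} if all its ideals are projective.
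\item Graded rings are concentrated in nonnegative even degrees, and $L_+$ is the ideal of positive degree elements of a graded ring $L$. The variable $b_i$ has degree $2i$.
\item In $\Sym_A(I_n^A)$, the module $I_n^A$ has degree $2n-2$. Likewise $\Rees_A(I_n^A)$ is the graded subalgebra $\bigoplus_{e\ge0}(I_n^A)^e\,b_{n-1}^e$ of $A[b_{n-1}]$.
\item We write $C_n(X,Y)=\bigl((X+Y)^n-X^n-Y^n\bigr)/\nu(n)$. Since $\nu(n)$ is the greatest common divisor of the $\binom ni$ for $0<i<n$, the coefficients of $C_n$ are integers which generate the unit ideal.
\end{itemize}
\end{conventions}

\subsection{Review of classical facts}\label{review}

To construct $L^A$, take series
\[ F(X,Y)=X+Y+\sum_{i,j\ge1}f_{i,j}X^iY^j,\qquad [a](X)=aX+\sum_{n\ge2}g_{a,n}X^n\quad(a\in A) \]
with indeterminate coefficients. Then $L^A$ is the quotient of $A[f_{i,j},g_{a,n}]$ obtained by requiring that $F$ be commutative and associative, that $[1](X)=X$, and that
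\begin{equation}\label{axioms}
\begin{gathered}
{}[a](F(X,Y))=F([a](X),[a](Y)),\\
[a+b](X)=F([a](X),[b](X)),\qquad [ab](X)=[a]([b](X)).
\end{gathered}
\end{equation}
Give degree $2n-2$ to the coefficients of monomials of total degree $n$. The relations are homogeneous, so $L^A$ is graded, with $A$ in degree zero. Let $Q_n^A$ denote the degree $2n-2$ part of the module of indecomposables $L^A_+/(L^A_+)^2$.

We need the symmetric $2$-cocycle lemma of \cite{La}, which does not involve $A$.

\begin{lemma}[Lazard]\label{lazard}
Let $n>1$, and let $\Gamma=\sum_{0<i<n}\gamma_iX^iY^{n-i}$ have coefficients in an abelian group $M$. Suppose that $\Gamma(X,Y)=\Gamma(Y,X)$ and
\begin{equation}\label{cocycle}
\Gamma(X,Y)+\Gamma(X+Y,Z)=\Gamma(Y,Z)+\Gamma(X,Y+Z).
\end{equation}
Then $\Gamma=d\,C_n$ for a unique $d\in M$.
\end{lemma}
\begin{proof}
The conditions are integral linear equations in the $\gamma_i$, so their solutions in $M$ are the homomorphisms $U\to M$ for a fixed finitely generated abelian group $U$. The solution $C_n$ gives a surjection $U\to\mathbb Z$. To see that this is an isomorphism, it suffices to show that the solutions in $\mathbb F_\ell$ form a space of dimension at most one, for each prime $\ell$.

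Differentiating \eqref{cocycle} with respect to $Z$ at $Z=0$ gives
\[ \partial_Y\Gamma(X,Y)=\gamma_{n-1}\bigl((X+Y)^{n-1}-Y^{n-1}\bigr). \]
By symmetry, it follows that $\Gamma$ is a polynomial in $X^\ell$ and $Y^\ell$ whenever $\gamma_{n-1}=0$. If $\ell\nmid n$ or $n=\ell$, such a $\Gamma$ is zero, so a solution is determined by $\gamma_{n-1}$. Otherwise, comparing coefficients of $X^{n-\ell}Y^{\ell-1}$ gives $\binom{n-1}{\ell-1}\gamma_{n-1}=0$, and this binomial coefficient is prime to $\ell$. Every solution is then of the form $\Gamma'(X^\ell,Y^\ell)$ for a solution $\Gamma'$ of degree $n/\ell$, and we conclude by induction on $n$.
\end{proof}

The next statement is the easy half of \cite[Proposition 1.1]{Dr}. We will not need to know that the relations are complete.

\begin{prop}[Drinfeld]\label{drinfeld}
The $A$-module $Q_n^A$ is generated by the classes $c(a)$ of the $g_{a,n}$, together with one further element $d$. They satisfy $c(0)=c(1)=0$ and
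\begin{align}
(a^n-a)\,d&=\nu(n)\,c(a),\label{D1}\\
c(a+b)&=c(a)+c(b)+C_n(a,b)\,d,\label{D2}\\
c(ab)&=a\,c(b)+b^n\,c(a).\label{D3}
\end{align}
\end{prop}
\begin{proof}
Over the square-zero extension $A\oplus Q_n^A$, which is a quotient of $L^A$, the universal series become
\[ F=X+Y+\Gamma(X,Y),\qquad [a](X)=aX+c(a)X^n, \]
with $\Gamma$ homogeneous of degree $n$. The coefficients of $\Gamma$ and the $c(a)$ generate $Q_n^A$. Commutativity and associativity of $F$ are the hypotheses of Lemma \ref{lazard}, so $\Gamma=d\,C_n$ for a unique $d\in Q_n^A$. The first equation of \eqref{axioms} now reads
\[ ad\,C_n+\nu(n)c(a)\,C_n=a^nd\,C_n, \]
which gives \eqref{D1}. The other two equations give \eqref{D2} and \eqref{D3}. Finally, $c(1)=0$ because $[1](X)=X$, and $c(0)=0$ by \eqref{D2}.
\end{proof}

\begin{definition-proposition}\label{sigma}
There is a graded $A$-algebra map $h\colon L^A\to A[b_1,b_2,\dots]$ which induces on indecomposables of degree $2n-2$ the map $x\mapsto\sigma(x)b_{n-1}$, where $\sigma\colon Q_n^A\to A$ is $A$-linear and
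\[ \sigma(d)=\nu(n),\qquad \sigma(c(a))=a^n-a. \]
Following \cite{Sa}, we call $\sigma$ the \emph{fundamental functional}. Its image is $I_n^A$.
\end{definition-proposition}
\begin{proof}
Put $\beta(X)=X+\sum_{n>1}b_{n-1}X^n$, and let $h$ classify the conjugate of the additive formal $A$-module by $\beta$. Modulo products of the $b_i$ we have $\beta^{-1}(X)\equiv X-\sum b_{n-1}X^n$, and hence
\begin{align*}
\beta\bigl(\beta^{-1}(X)+\beta^{-1}(Y)\bigr)&\equiv X+Y+\sum_{n>1}\nu(n)\,b_{n-1}\,C_n(X,Y),\\
\beta\bigl(a\,\beta^{-1}(X)\bigr)&\equiv aX+\sum_{n>1}(a^n-a)\,b_{n-1}X^n.
\end{align*}
These give the stated values of $\sigma$, and those values generate $I_n^A$.
\end{proof}

\section{The fundamental functional}\label{functional}

\subsection{Injectivity for polynomial rings}

The proof of the following lemma is the standard argument that the relations among the terms of a regular sequence are generated by the Koszul relations.

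\begin{lemma}\label{polynomial}
Let $P$ be a polynomial ring over $\mathbb Z$ on any set of variables, and let $n>1$. Then $\sigma\colon Q_n^P\to P$ is injective.
\end{lemma}
\begin{proof}
Consider the submodule of $Q_n^P$ generated by $d$ and by the $c(t)$ for $t$ a variable. Modulo this submodule, $c$ vanishes on monomials by \eqref{D3} and is additive by \eqref{D2}. So the submodule is all of $Q_n^P$.

Given $x\in\ker\sigma$, we may therefore write
\[ x=u_0e_0+\dots+u_re_r,\qquad e_0=d,\quad e_i=c(t_i)\ \ (i\geq1), \]
with $u_i\in P$, with $t_1,\dots,t_r$ distinct variables, and with $r\ge0$ as small as possible. Put $f_i=\sigma(e_i)$, so that $f_0=\nu(n)$ and $f_i=t_i^n-t_i$ for $i\ge1$. Then
\[ f_ie_j=f_je_i\qquad\text{for all }i,j. \]
When one index is $0$ this is \eqref{D1}. When both are positive, it comes from applying \eqref{D3} to the two sides of $c(t_it_j)=c(t_jt_i)$.

Suppose $r\ge1$. The polynomial $f_r$ is monic in $t_r$, and $t_r$ does not occur in $f_0,\dots,f_{r-1}$. So $f_r$ is not a zero divisor modulo $(f_0,\dots,f_{r-1})$. From $\sum u_if_i=\sigma(x)=0$ we get $u_r=\sum_{i<r}v_if_i$ for some $v_i\in P$. But then $u_re_r=\sum_{i<r}v_if_re_i$, contrary to the minimality of $r$. Hence $r=0$ and $\nu(n)u_0=0$, so $x=0$.
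\end{proof}

\subsection{Injectivity for all rings}

\begin{theorem}\label{injective}
Let $A$ be any ring and let $n>1$. Then every $x\in Q_n^A$ satisfies
\[ c(\sigma(x))=\bigl(\sigma(x)^{n-1}-1\bigr)\,x. \]
Consequently, $\sigma$ is an isomorphism from $Q_n^A$ onto $I_n^A$.
\end{theorem}
\begin{proof}
Choose a surjection $\pi\colon P\to A$ from a polynomial ring over $\mathbb Z$. For $y\in Q_n^P$, both $c(\sigma(y))$ and $(\sigma(y)^{n-1}-1)y$ are sent by $\sigma$ to $\sigma(y)^n-\sigma(y)$. By Lemma \ref{polynomial} they are equal, so the identity holds for $P$.

Through $\pi$, the universal formal $A$-module is a formal $P$-module. Its classifying map $L^P\to L^A$ induces a $\pi$-semilinear map $\pi_*\colon Q_n^P\to Q_n^A$ with $\pi_*(d)=d$ and $\pi_*(c(u))=c(\pi(u))$. Checking on generators, we see that $\pi_*$ is onto and that $\sigma\pi_*=\pi\sigma$. Applying $\pi_*$ to the identity for $P$ thus gives the identity for $A$.

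If $\sigma(x)=0$, the identity says that $x=-c(0)=0$.
\end{proof}

\subsection{The structure of $L^A$}

\begin{theorem}\label{main}
Let $A$ be a ring and $S\subseteq A$ a multiplicative subset. Suppose that $I_n^A[S^{-1}]$ is a projective $A[S^{-1}]$-module for all $n>1$, as is the case whenever $A[S^{-1}]$ is hereditary. Then there are isomorphisms of graded $A[S^{-1}]$-algebras
\[ L^A[S^{-1}]\cong\Bigl(\bigotimes_{n>1}\Sym_A(I_n^A)\Bigr)[S^{-1}]\cong\Bigl(\bigotimes_{n>1}\Rees_A(I_n^A)\Bigr)[S^{-1}]. \]
Moreover, $h$ embeds $L^A[S^{-1}]$ in the polynomial algebra $A[S^{-1}][b_1,b_2,\dots]$.
\end{theorem}
\begin{proof}
Write $k=A[S^{-1}]$, $L=L^A[S^{-1}]$, $J_n=I_n^A[S^{-1}]\subseteq k$ and $B=k[b_1,b_2,\dots]$. Put
\[ E=\bigotimes_{n>1}\Sym_k(J_n)=\Sym_k\Bigl(\bigoplus_{n>1}J_n\Bigr). \]
Symmetric algebras, Rees algebras and tensor products commute with localization. So we must show that $\Sym_k(J_n)\cong\Rees_k(J_n)$, that $E\cong L$, and that $h\colon L\to B$ is injective.

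Let $\iota\colon E\to B$ be the algebra map sending $u\in J_n$ to $ub_{n-1}$. We claim that $\iota$ is injective. The module $E$ is a direct sum with one summand for each monomial $b_{n_1-1}\cdots b_{n_j-1}$. This summand is a quotient of $J_{n_1}\otimes_k\dots\otimes_kJ_{n_j}$, and $\iota$ maps it to the multiples of that monomial by way of the multiplication map
\[ J_{n_1}\otimes_k\dots\otimes_kJ_{n_j}\longrightarrow k. \]
The multiplication map is injective, by induction on $j$, since each $J_n$ is flat. This proves the claim. In particular, $\iota$ carries $\Sym_k(J_n)$ isomorphically onto its image $\Rees_k(J_n)$.

By Theorem \ref{injective} and the exactness of localization, $h$ identifies the degree $2n-2$ part of $L_+/L_+^2$ with $J_nb_{n-1}$. As $J_n$ is projective, there is a $k$-linear map $s_n\colon J_n\to L_{2n-2}$ with
\begin{equation}\label{leading}
h(s_n(u))\equiv ub_{n-1}\bmod B_+^2.
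\end{equation}
The $s_n$ define a graded algebra map $\phi\colon E\to L$. It is onto on indecomposables, and hence onto, by induction on degree.

Now let $0\ne x\in E$. Decompose $x$ by symmetric powers of $\bigoplus J_n$ as $x=x_j+x_{j+1}+\cdots$, with $x_j\ne0$. By \eqref{leading},
\[ h(\phi(x))\equiv\iota(x_j)\bmod B_+^{j+1}. \]
Here $\iota(x_j)$ is a nonzero form of degree $j$ in the variables $b_i$, so it does not lie in $B_+^{j+1}$. Thus $h\phi$ is injective. It follows that $\phi$ is an isomorphism and that $h$ is injective.
\end{proof}

Taking $S$ to be generated by a set of primes gives \cite[Theorem 2.3.3]{Sa}, and taking $S=\{1\}$ gives \cite[Corollary 2.3.2]{Sa}.

For the next statement, recall that a \emph{formal $A$-module $n$-bud} is defined like a formal $A$-module, with all series and axioms read modulo terms of total degree greater than $n$.

\begin{corollary}[Lifting and extension]\label{lifting}
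For a ring $A$ and a multiplicative subset $S$, the following are equivalent:
\begin{enumerate}
\item $I_n^A[S^{-1}]$ is projective over $A[S^{-1}]$ for every $n>1$.
\item For every surjection $R\to R'$ of $A[S^{-1}]$-algebras, every formal $A$-module over $R'$ lifts to $R$.
\end{enumerate}
When they hold, every formal $A$-module $n$-bud over an $A[S^{-1}]$-algebra extends to a formal $A$-module.
\end{corollary}
\begin{proof}
We use the notation of the previous proof. Assume (1). Then a $k$-algebra map $L\to R'$ amounts to a family of linear maps $J_n\to R'$. These lift to $R$ by projectivity, which proves (2).

Assume (2), and let $M\to J_n$ be a surjection of $k$-modules. By Theorem \ref{injective}, the square-zero extension $k\oplus J_n$ is a quotient of $L$. Lift the quotient map to an algebra map $L\to k\oplus M$. The lift sends $L_+$ into $M$, so it kills $L_+^2$ and induces a section of $M\to J_n$. This proves (1).

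Finally, $n$-buds over $k$-algebras are classified by the $k$-algebra $L'$ defined by those generators and relations of $L$ which have degree at most $2n-2$. The map $L'\to L$ is bijective in these degrees. Under (1), we can therefore define an algebra map $L\cong E\to L'$ by using $s_m$ on $J_m$ for $m\le n$, and zero on $J_m$ for $m>n$. The composite $L'\to L\to L'$ fixes the generators of $L'$, so it is the identity. Hence every map out of $L'$ extends to $L$.
\end{proof}

\section{Computations of $L^A$ for some hereditary rings}\label{examples}

\subsection{Dedekind domains}

Theorem \ref{main} applies, with $S=\{1\}$, to every Dedekind domain. For the following rings its factors are easy to describe. The number ring case is another form of \cite[Theorem 3.1.1]{Sa}.

\begin{theorem}
Let $A$ be the ring of integers of a number field, or the coordinate ring of a smooth irreducible affine curve over a finite field. For each prime power $q$, let $\mathfrak a_q$ be the product of the maximal ideals of $A$ whose residue fields embed in $\mathbb F_q$. Then
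\[ L^A\cong A[\,b_{n-1}: n>1\text{ not a prime power}\,]\otimes_A\bigotimes_q\Rees_A(\mathfrak a_q), \]
with $\mathfrak a_q$ in degree $2q-2$. This is a graded polynomial $A$-algebra if and only if every $\mathfrak a_q$ is principal.
\end{theorem}
\begin{proof}
If $n$ is not a prime power, then $I_n^A=A$. The ring $A/I_q^A$ satisfies $x^q=x$, so it is reduced, and the primes containing $I_q^A$ are exactly the kernels of the homomorphisms $A\to\mathbb F_q$. There are finitely many of them, so $I_q^A=\mathfrak a_q$, and Theorem \ref{main} gives the formula.

The Rees algebra of a nonzero principal ideal of $A$ is polynomial. Conversely, if $L^A$ is a graded polynomial algebra, then $Q_q^A\cong\mathfrak a_q$ is free, hence principal.
\end{proof}

\begin{example}
Let $A=\mathbb F_2[x,y]/(y^2+xy+x^3+x^2+1)$, the coordinate ring of an elliptic curve with its origin removed. The only $\mathbb F_2$-point of the affine curve is $(0,1)$, so $\mathfrak a_2=(x,y+1)$. A generator of this ideal would be a rational function with one simple zero and one simple pole, which cannot exist in genus one. So $L^A$ is a tensor product of Rees algebras but is not a graded polynomial algebra.
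\end{example}

\subsection{Cyclic group rings}

\begin{theorem}
Let $A=\mathbb Z[\tau]/(\tau^m-1)$. Then $I_n^A=(\nu(n),\tau^{\gcd(m,n-1)}-1)$, and
\[ L^A[1/m]\cong\Bigl(\bigotimes_{n>1}\Rees_A(I_n^A)\Bigr)[1/m]. \]
\end{theorem}
\begin{proof}
The map $a\mapsto a^n$ is a ring endomorphism of $A/\nu(n)$, so $I_n^A=(\nu(n),\tau^n-\tau)$. Since $\tau^m=1$, the elements $\tau^n-\tau$ and $\tau^{\gcd(m,n-1)}-1$ generate the same ideal. The ring $A[1/m]$ is the product of the Dedekind domains $\mathbb Z[1/m,\zeta_e]$ for $e\mid m$. It is therefore hereditary, and Theorem \ref{main} applies.
\end{proof}

In the proof of \cite[Theorem 3.2.1]{Sa}, the ideal $(\nu(n),\tau-1)$ appears in place of the one above. The two differ in general: for $m=2$ and $n=3$ we have $I_3^A=(3)$. This has no bearing on the general theorems of that paper.

\end{document}
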